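# Contexts without Causal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many queries a deterministic computation can save by giving up causal order. For every $\varepsilon>0$, we construct total Boolean functions that a classical, deterministic, logically consistent process computes with $T$ queries, and for which every bounded-error quantum circuit needs $T^{2-\varepsilon}$ queries. The exponent is optimal for deterministic processes. These processes extend to unitary ones, so unitary processes have an asymptotic advantage over quantum circuits on total functions. This answers questions of Abbott, Mhalla and Pocreau.

The construction treats algorithms as contexts with holes. Its main step joins many contexts on a shared set of holes, so that their successful outcomes are the same for every order of evaluation.

## Introduction

### Contexts and Queries

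A query algorithm is a process with holes, and it becomes complete when we place an oracle in each hole. Román's *Monoidal Context Theory* [Rom23] studies such incomplete processes as objects with an algebra of their own, in which the holes are wired without cycles.

We can ask for less than acyclicity: only that every way of filling the holes produces exactly one outcome. This gives the *process functions* of Baumeler and Wolf [BW16], the classical deterministic case of process matrices [OCB12]. In some of them, the query sent to each hole depends on the answers of the others, and no hole comes first.

Abbott, Mhalla and Pocreau [AMP24, AMP25] asked what this freedom is worth when computing a total Boolean function $f$. Write $D(f)$ for its decision tree complexity, $Q(f)$ for its bounded-error quantum query complexity, and $D^{\mathrm{Gen}}(f)$ for the number of queries that a process function needs. They proved $D(f)\le D^{\mathrm{Gen}}(f)^2$, and they found a separation with exponent $\log_3 4\approx 1.26$. Against exact quantum circuits, they saved a query on a six-bit function. Three questions remained.

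1. Is their classical separation tight, or can it be as large as quadratic?
2. Does indefinite causal order give an asymptotic advantage over quantum circuits on total functions?
3. Is $D^{\mathrm{Gen}}$ multiplicative when a function is composed with itself?

We answer all three.

### Gluing the Orders

Besides a sequential tensor and a parallel tensor, Román defines a third one, the *physical tensor*. It is obtained by gluing all the sequential orders of some components along their parallel composite. It records that every component occurs, and it leaves their order open.

A similar pattern appears when we count holes. Consider $m$ contexts with $T$ holes each, and suppose that a successful outcome of each occupies only $w$ holes. In parallel, they need $mT$ holes. In sequence, each can use the holes that its predecessors left free, and about $T+mw$ suffice. However, the position of each context then depends on the order, and our recursion must be able to move any chosen contexts to the front.

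We construct one sequential evaluation for each order, and we arrange for all of them to contain the same successful outcomes. This *physical join* costs only a logarithmic factor more than a single order. It resembles the gluing in the thesis. The proofs are combinatorial and use no categorical theorem.

## Overview

**Chapter 1: Contexts** recalls process functions, extends them to unitary processes, and presents them as tilings of a cube with coloured coordinates.

**Chapter 2: The Physical Join** constructs the evaluations in all orders and the outcomes that they share.

**Chapter 3: Contexts versus Circuits** alternates the physical join with a parallel construction and obtains the separation.

## Contributions

The main result is Theorem 3.7: for every $\varepsilon>0$, there are total functions with $D^{\mathrm{Gen}}(f)$ arbitrarily large and
$$D^{\mathrm{Gen}}(f)^{2-\varepsilon}\ \le\ Q(f)\ \le\ D(f)\ \le\ D^{\mathrm{Gen}}(f)^2 .$$
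This settles the first question, and Corollary 3.8 settles the second with unitary processes. Proposition 1.8 answers the third negatively. Corollary 3.9 gives an optimal separation for two-party message passing.

The main new tool is the physical join (Theorem 2.4). The recursion in which we place it follows Ambainis, Kokainis and Kothari [AKK16], and it uses the cheat sheets of Aaronson, Ben-David and Kothari [ABK16]. Sections 1.1 to 1.3 are background.

# 1. Contexts

This chapter reduces the construction of process functions to a tiling problem, and it ends with a small example of the saving that we later amplify. We write $[m]=\{1,\dots,m\}$. Logarithms are binary.

## 1.1 Deterministic Contexts

**Definition 1.1.** A *context* with $T$ holes, or *process function*, consists of finite nonempty sets $I_1,\dots,I_T$ and functions
$$\omega_t\colon\{0,1\}^T\to I_t,\qquad \mathrm{out}\colon\{0,1\}^T\to\{0,1\},$$
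with the following property. For every *filling* $(\phi_t\colon I_t\to\{0,1\})_{t\in[T]}$, exactly one $a\in\{0,1\}^T$ satisfies $a_t=\phi_t(\omega_t(a))$ for all $t$. The *result* of the filling is $\mathrm{out}(a)$.

The context *computes* $f\colon\{0,1\}^X\to\{0,1\}$ if every $I_t$ is $X$ and, for every input $x$, filling all holes with $x$ has result $f(x)$. The least such $T$ is $D^{\mathrm{Gen}}(f)$.

The fixed point must be unique even when different holes are filled with different functions.

**Lemma 1.2.** *Functions $\omega_t$ define a context if and only if, for all $a\ne a'$, there is a hole $t$ with $\omega_t(a)=\omega_t(a')$ and $a_t\neq a'_t$.*

*Proof.* Fillings form a Boolean cube with coordinates $(t,q)$, for $q\in I_t$. Those with fixed point $a$ form a subcube of measure $2^{-T}$. These $2^T$ subcubes partition the cube if and only if they are pairwise disjoint. Two subcubes are disjoint if and only if they fix a common coordinate to different values. ∎

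In particular, we may postcompose each $\omega_t$ with any function. Identifying variables of $f$ therefore does not increase $D^{\mathrm{Gen}}$.

**Proposition 1.3 (Substitution).** *Placing a copy of a context with $T'$ holes inside each hole of a context with $T$ holes gives a context with $TT'$ holes. Hence $D^{\mathrm{Gen}}(f\circ g)\le D^{\mathrm{Gen}}(f)\,D^{\mathrm{Gen}}(g)$, where $f\circ g$ applies $f$ to the values of $g$ on disjoint blocks.*

*Proof.* Write an answer vector as $b=(b_1,\dots,b_T)$, with $b_t\in\{0,1\}^{T'}$, and let $a_t=\mathrm{out}'(b_t)$. Hole $(t,u)$ receives the query $(\omega_t(a),\omega'_u(b_t))$, and the output is $\mathrm{out}(a)$.

Let $b\ne b'$, with outer answers $a$ and $a'$. There is a $t$ with $\omega_t(a)=\omega_t(a')$ and $b_t\ne b'_t$: this is clear if $a=a'$, and it follows from Lemma 1.2 otherwise. Applying that lemma to $b_t$ and $b'_t$ gives the required hole $(t,u)$.

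At the fixed point, the $t$-th inner context computes $g$ on block $\omega_t(a)$. So $a$ is the fixed point of the outer context on the values of $g$. ∎

**Proposition 1.4 (Abbott, Mhalla and Pocreau [AMP25]).** *Every total Boolean function satisfies $C(f)\le D^{\mathrm{Gen}}(f)\le D(f)\le C(f)^2$, where $C$ is certificate complexity. In particular, $D(f)\le D^{\mathrm{Gen}}(f)^2$.*

## 1.2 Unitary Processes

A *unitary process*, or *pure process* [AFNB17], is a unitary map from a past register and the outputs of the holes to a future register and the inputs of the holes. It must induce a unitary from past to future whenever its holes are filled with unitaries, which may also act on finite-dimensional ancillas.

The quantum oracle is $O_x|q,\beta\rangle=|q,\beta\oplus x_q\rangle$. One call to the controlled phase oracle used in [AMP24] simulates one call to $O_x$, so either convention gives the same upper bounds.

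**Proposition 1.5.** *A unitary process with $D^{\mathrm{Gen}}(f)$ holes computes $f$ without error.*

*Proof.* Take a context computing $f$, and identify $X$ with $\mathbb Z_N$. Each hole has input and output space $H=\mathbb C^N\otimes\mathbb C^2$. The past and the future are $H^{\otimes T}$.

Consider the following permutation of basis vectors. The outputs of the holes go to the future. The $t$-th register of the past goes to hole $t$, with its first component shifted by $\omega_t(a)$, where $a$ lists the answer bits in the outputs of the holes.

Let $\Sigma$ be the shift on $\mathbb C^N$, and let $\Pi_\beta$ project on the answer bit $\beta$. Filling the holes with unitaries $U_t$ induces
$$G=\sum_a\ \bigotimes_t\ \Pi_{a_t}U_t\Sigma^{\omega_t(a)}.$$
We have
$$GG^\dagger=\sum_{a,a'}\ \bigotimes_t\ \Pi_{a_t}U_t\Sigma^{\omega_t(a)-\omega_t(a')}U_t^\dagger\,\Pi_{a'_t}.$$
For $a\neq a'$, Lemma 1.2 gives a factor $\Pi_{a_t}\Pi_{a'_t}=0$. The remaining terms sum to the identity, so $G$ is unitary.

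When every $U_t$ is $O_x$, the operator $G$ sends $|0\rangle$ to $\bigotimes_t|\omega_t(a),a_t\rangle$, where $a$ is the fixed point. We measure $a$ and return $\mathrm{out}(a)$. ∎

## 1.3 Tilings

**Definition 1.6.** A *coloured set* is a finite set $X$ of variables, with a colour $\kappa(z)$ for each $z\in X$. A *cell* is a partial assignment $C$ whose variables, $\operatorname{dom}C$, have pairwise distinct colours. Its *width* is $|\operatorname{dom}C|$. We identify a cell with the subcube of the inputs that extend it. A *tiling* is a partition of $\{0,1\}^X$ into cells.

Whenever a cell is a union of cells of a tiling, we may *merge* them into it, and we obtain another tiling.

**Proposition 1.7.** *If $X$ has $T$ colours and $f\colon\{0,1\}^X\to\{0,1\}$ is constant on each cell of a tiling, then $D^{\mathrm{Gen}}(f)\le T$.*

*Proof.* We may assume that every colour is used. Split cells until each has exactly one variable of each colour. There are now $2^T$ cells, and each determines a vector $a\in\{0,1\}^T$ of values, indexed by colours.

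Distinct cells disagree on a common variable, so they have distinct vectors. Thus every $a$ belongs to exactly one cell. Let $\omega_t(a)$ be the variable of colour $t$ in that cell, and let $\mathrm{out}(a)$ be the value of $f$ on it. The same disagreement verifies the condition of Lemma 1.2. The fixed point for $x$ is the vector of the cell that contains $x$. ∎

## 1.4 Example: Reusing a Hole

Let $g(x_1,x_2,x_3)$ be $1$ when its three inputs are not all equal. Give $x_t$ the colour $t$. The five cells
$$01{*},\qquad {*}01,\qquad 1{*}0,\qquad 000,\qquad 111$$
form a tiling, and no variable occurs in all of them. Each cell with $g=1$ leaves one colour free.

**Proposition 1.8.** *The six-bit function $f=g\circ\mathrm{AND}_2$ has $D^{\mathrm{Gen}}(f)=6$ and $D^{\mathrm{Gen}}(f\circ f)\le30<36$.*

*Proof.* All six bits are sensitive at the all-ones input, so $D^{\mathrm{Gen}}(f)=6$ by Proposition 1.4.

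We compute $g(x)\wedge g(y)$ with five holes. Take three copies of $y_1$, with colours $1,2,3$, and give $y_2,y_3$ the colours $4,5$. Subdivide each cell with $g(x)=1$ according to the values of $y_2$, of $y_3$, and of the copy of $y_1$ whose colour is free. Apply Proposition 1.7 and identify the three copies. This gives $D^{\mathrm{Gen}}(\mathrm{AND}_2\circ g)\le5$.

Finally, $f\circ f=g\circ(\mathrm{AND}_2\circ g)\circ\mathrm{AND}_2$, and Proposition 1.3 gives the bound $3\cdot5\cdot2$. ∎

## 1.5 Bibliography

Process functions come from Baumeler and Wolf [BW16]. The five cells above underlie the *Lugano process*, on which [AMP25] build their examples. Lemma 1.2 is the orthogonality condition that relates process functions to product bases; see Kunjwal and Baumeler [KB23]. The reversible extension of a process function is due to Baumeler, Costa, Ralph, Wolf and Zych [BCR+19]. The unitary Lugano process appears in [AFNB17].

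# 2. The Physical Join

In the previous example, the first factor decides which copy of $y_1$ the second factor reads. If we exchanged the two factors, we would obtain different cells and a different function of the copies. This chapter removes that dependence on the order.

Throughout, we fix a coloured set $X$ with colours in $\mathbb Z_M$, a tiling $\mathcal T$ of its cube, and integers $m,d\ge1$.

## 2.1 Placements and Histories

**Definition 2.1.** A *placement* is a matrix $s\in\mathbb Z_M^{m\times d}$. It colours the set $X'=[m]\times X\times[d]$ with at most $dM$ colours:
$$\kappa_s(i,z,e)=\bigl(e,\ \kappa(z)+s_{i,e}\bigr).$$
We call $(i,z,1),\dots,(i,z,d)$ the *copies* of $z$ in factor $i$.

**Definition 2.2.** A *history* on $J\subseteq[m]$ is a family $\mathbf C=(C_i)_{i\in J}$ of cells of $\mathcal T$.

1. The history *claims* the variables $(i,z,e)$ with $i\in J$, $z\in\operatorname{dom}C_i$ and $e\in[d]$.
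2. A claimed variable is *private* if no other claimed variable has its colour.
3. The history is *admissible* if, for all $i\in J$ and $z\in\operatorname{dom}C_i$, more than $d/2$ copies of $z$ in factor $i$ are private.
4. The *join* $\langle\mathbf C\rangle$ of an admissible history is the cell that assigns $C_i(z)$ to each private variable $(i,z,e)$.

None of these notions mentions an order on $J$. The variables claimed within one factor have distinct colours, because $C_i$ is a cell.

## 2.2 Sequential Evaluation

Fix an order on $[m]$. The *run* of an input $x\in\{0,1\}^{X'}$ visits the factors in that order, and it chooses a cell of $\mathcal T$ for each. At factor $i$, it does the following.

1. Call a variable of factor $i$ *free* if its colour differs from the colours of all variables claimed by the cells already chosen.
2. Define $y_i\in\{0,1\}^X$ by setting $y_i(z)=1$ exactly when more than half of the free copies of $z$ have value $1$ in $x$. If there are no free copies, then $y_i(z)=0$.
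3. Choose the cell $C_i\in\mathcal T$ that contains $y_i$.
4. *Record* the values of all free copies of the variables in $\operatorname{dom}C_i$.

The chosen cells form the *history of $x$*. Let $\rho(x)$ be the partial assignment recorded during the whole run.

**Lemma 2.3.** *For each order, the partial assignments $\rho(x)$ form a tiling.*

*Proof.* The variables recorded at one factor are claimed at that factor, so their colours are distinct. They are also free, so their colours differ from those recorded earlier. Thus $\rho(x)$ is a cell, and it contains $x$.

Let $x'\in\rho(x)$. We show, by induction along the order, that both runs choose the same cells and make the same records. At factor $i$, they have the same free variables. For $z\in\operatorname{dom}C_i$, all free copies of $z$ are recorded in $\rho(x)$, so $y'_i(z)=y_i(z)$. Hence $y'_i\in C_i$. The run of $x'$ therefore chooses $C_i$ and records the same values.

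We conclude that $\rho(x')=\rho(x)$. Two of these cells that meet must then be equal. ∎

## 2.3 Gluing the Evaluations

Different orders give different tilings. After merging, they have the joins in common.

**Theorem 2.4 (Physical join).** *Let $\mathbf C$ be an admissible history on $J$, and take any order that visits $J$ first. For every $x\in\langle\mathbf C\rangle$, the history of $x$ extends $\mathbf C$, and $\rho(x)\subseteq\langle\mathbf C\rangle$ as subcubes. Consequently, $\langle\mathbf C\rangle$ is a union of cells of the tiling for that order.*

*Proof.* Let $i\in J$, and assume that the run has followed $\mathbf C$ before reaching $i$. Every variable claimed so far is claimed by $\mathbf C$ in another factor. So each private variable of factor $i$ is free.

Let $z\in\operatorname{dom}C_i$. More than $d/2$ of its copies are private, and all of these have value $C_i(z)$ in $x$. They form a strict majority of the free copies, so $y_i(z)=C_i(z)$. The run therefore chooses $C_i$, and it records every private variable of factor $i$.

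By induction, the history of $x$ extends $\mathbf C$, and $\rho(x)$ contains all the assignments of $\langle\mathbf C\rangle$. ∎

A history on all of $[m]$ satisfies the hypothesis for every order. It remains to see that histories of narrow cells are usually admissible.

**Lemma 2.5.** *Let $\mathbf C$ be a history on $[m]$ whose cells have width at most $w$. If $M\ge16mw$ and $2^d\ge10mw$, then $\mathbf C$ is admissible for at least $9/10$ of the placements.*

*Proof.* Choose $s$ uniformly, and fix $i$ and $z\in\operatorname{dom}C_i$. The copy $(i,z,e)$ fails to be private exactly when
$$\kappa(z)+s_{i,e}=\kappa(z')+s_{i',e}$$
for some $i'\ne i$ and $z'\in\operatorname{dom}C_{i'}$. This has probability at most $mw/M\le1/16$.

The event depends only on column $e$ of $s$, so these $d$ events are independent. At least half of them occur with probability at most $2^d\,16^{-d/2}=2^{-d}$. A union bound over the at most $mw$ pairs $(i,z)$ finishes the proof. ∎

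## 2.4 Bibliography

Gluing the sequential orders along a common parallel part is the idea behind Román's physical tensor [Rom23], which builds on the physical duoidal categories of Shapiro and Spivak [SS22]. We claim no universal property for our join. Keeping several copies of a variable and trusting a majority is a classical technique for shared memory, due to Thomas [Tho79] and to Upfal and Wigderson [UW87].

# 3. Contexts versus Circuits

This chapter moves back and forth between two structures, *readers* and *tests*. Given a parameter $n$, each round trip multiplies the number of colours by about $n$, and it multiplies quantum query complexity by almost $n^2$.

## 3.1 Quantum Lower Bounds

We use four published results. Here $Q$ allows error $1/3$, and Boolean functions may be partial.

**Theorem 3.1.**

1. (Composition [HLŠ07, LMR+11, Kim13].) *For Boolean functions $f$ and $g$, we have $Q(f\circ g)=\Omega(Q(f)Q(g))$, with an absolute constant.*
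2. ($k$-sum [BŠ13].) *Fix $k\geq 2$. Deciding whether some $k$ among $n$ elements of an abelian group sum to zero takes $\Omega(n^{k/(k+1)})$ quantum queries, provided that the group is finite of order at least $n^k$.*
3. (Direct product [LR13].) *There are absolute constants $\theta>0$ and $0<\delta<1$ such that an algorithm that computes $c$ instances of $g$, with probability at least $\delta^c$ on every input, makes at least $\theta c\,Q(g)$ queries.*
4. (Hybrid argument [BBBV97].) *Let two inputs differ only on a set $Z$ of variables. The final states of a quantum algorithm on them are at distance at most $2\sum_t\sqrt{p_t}$, where $p_t$ is the probability that its $t$-th query on the first input, if measured, lies in $Z$.*

We need a function with certificates like those of a disjunction, and with almost no quantum speedup.

**Lemma 3.2.** *Fix $k\ge2$. For every large $n$, there is a function $\mu\colon\{0,1\}^m\to\{0,1\}$, with $m=O(n\log n)$ and $Q(\mu)=\Omega(n^{k/(k+1)})$, that is a disjunction of conjunctions of $h=O(\log n)$ unnegated variables.*

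*Proof.* Let $r=\lceil k\log n\rceil$. Take variables $u_{j,l,\beta}$ for $j\in[n]$, $l\in[r]$ and $\beta\in\{0,1\}$. For each set $K\subseteq[n]$ of size $k$, and each family $(v_j)_{j\in K}$ in $\mathbb F_2^r$ with sum zero, include the conjunction of the variables $u_{j,l,v_j(l)}$, for $j\in K$ and $l\in[r]$. Then $m=2nr$ and $h=kr$.

Given $v_1,\dots,v_n\in\mathbb F_2^r$, set $u_{j,l,\beta}=1$ exactly when $v_j(l)=\beta$. This reduces $k$-sum to $\mu$, and Theorem 3.1(2) applies. ∎

We fix this $\mu$. A *term* is the set $J\subseteq[m]$ of the variables of one of its conjunctions.

## 3.2 Readers and Tests

**Definition 3.3.** A *reader* $S$ is a coloured set with a tiling in which some cells are *winning* and carry a label in $\{0,1\}$. Its partial function $f_S$ is defined on the winning cells, where it returns the label. Its *width* is the largest width of a winning cell.

**Definition 3.4.** A *test* $F$ is a coloured set with two families of cells, *accepting* and *refuting*, such that

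1. no accepting cell meets a refuting cell;
2. some tiling contains all accepting cells;
3. for each refuting cell, some tiling contains it together with all accepting cells.

Its total function $\bar f_F$ is the indicator of the union of the accepting cells. Its partial function $f_F$ is the restriction of $\bar f_F$ to the inputs that lie in an accepting or a refuting cell.

Refuting cells may overlap, and each may need its own tiling. If a tiling contains all accepting cells, then $\bar f_F$ is constant on each of its cells. By Proposition 1.7, $D^{\mathrm{Gen}}(\bar f_F)$ is at most the number of colours of $F$.

## 3.3 From Readers to Tests

**Proposition 3.5.** *Let $S$ be a reader with $N$ variables, $T$ colours and width $w\ge1$. Let $d=\lceil\log(10mw)\rceil$. There is a test $F$ with $dmN$ variables and at most $d\max(T,16mw)$ colours, whose accepting cells have width at most $dmw$, whose refuting cells have width at most $dhw$, and such that*
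$$Q(f_F)=\Omega\bigl(Q(\mu)\,Q(f_S)\bigr).$$

*Proof.* Let $M=\max(T,16mw)$, and embed the colours of $S$ in $\mathbb Z_M$. Each placement $s$ defines a test $F_s$ on $[m]\times X\times[d]$, as follows.

- The accepting cells are the joins of the admissible histories on $[m]$ whose cells are all winning and whose labels make $\mu$ equal to $0$.
- The refuting cells are the joins of the admissible histories on a term $J$ whose cells are all winning with label $1$.

The bounds on variables, colours and widths are immediate.

Let us check that $F_s$ is a test. Take any order. By Theorem 2.4, each accepting cell is a union of cells of the tiling for that order. Joins of distinct histories on $[m]$ are disjoint, because an input has only one history. Merging gives a tiling that contains all accepting cells.

Now let $\langle\mathbf C\rangle$ be a refuting cell, with term $J$, and take an order that visits $J$ first. Theorem 2.4 applies both to $\langle\mathbf C\rangle$ and to all accepting cells. The history of an input in $\langle\mathbf C\rangle$ has label $1$ throughout the term $J$, so this input lies in no accepting cell. We can therefore merge $\langle\mathbf C\rangle$ and the accepting cells at the same time.

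Finally, we choose the placement. Let $q=\max_sQ(f_{F_s})$. Given an input $(y_1,\dots,y_m)$ in the domain of $\mu\circ f_S$, let $C_i$ be the winning cell containing $y_i$, and put $x(i,z,e)=y_i(z)$. Suppose that $\mathbf C=(C_i)_{i\in[m]}$ is admissible for $s$.

- If its labels make $\mu$ equal to $0$, then $x$ lies in the accepting cell $\langle\mathbf C\rangle$.
- Otherwise, some term $J$ has all its labels equal to $1$. The restriction $\mathbf C|_J$ is admissible, since removing factors keeps the remaining private variables private. All copies agree in $x$, so $x$ lies in the refuting cell $\langle\mathbf C|_J\rangle$.

In both cases, $f_{F_s}(x)=1-(\mu\circ f_S)(y_1,\dots,y_m)$.

To compute $\mu\circ f_S$, choose $s$ at random, run an optimal algorithm for $f_{F_s}$ on $x$, and negate its answer. By Lemma 2.5, the error is at most $1/10+1/3<1/2$. Repetition gives $Q(\mu\circ f_S)=O(q)$. We take a placement that attains $q$ and apply Theorem 3.1(1). ∎

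## 3.4 From Tests to Readers

We now place many tests in parallel. Their results select an address, and the input stored at that address says which cells to keep.

**Proposition 3.6.** *Let $F$ be a test with $N$ variables and $T$ colours, whose accepting and refuting cells have widths at most $w_A$ and $w_R$. Let $c=O(\log(mN))$ be the least integer with $\delta^c\le1/(12mN)^2$, and let*
$$B=c\max(hw_A,\ mw_R),\qquad b=1+B\lceil\log(2cmN+1)\rceil .$$
*There is a reader $S$ with $cmN+2^cb$ variables, $cmT+b$ colours and width at most $B+b$, such that*
$$Q(f_S)=\Omega\bigl(Q(\mu)\,Q(f_F)\bigr).$$

*Proof.* We construct the winning cells, then the tiling, and then we prove the lower bound.

*Winning cells.* Take $cm$ copies of $F$, indexed by $(p,j)\in[c]\times[m]$, with disjoint variables and disjoint colours. An input $x=(x_{p,j})$ to these copies has an *address* $\alpha(x)\in\{0,1\}^c$, given by
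$$\alpha(x)_p=\mu\bigl(\bar f_F(x_{p,1}),\dots,\bar f_F(x_{p,m})\bigr).$$

A *witness* for an address $\ell$ is a product $\Gamma$ of cells $\gamma_{p,j}$ of the copies, for $p\in[c]$ and $j\in J_p\subseteq[m]$, subject to two conditions.

- If $\ell_p=1$, then $J_p$ is a term and its cells are accepting.
- If $\ell_p=0$, then $J_p$ meets every term and its cells are refuting.

A witness for $\ell$ is a cell of width at most $B$ contained in $\alpha^{-1}(\ell)$. Listing its literals, with padding, gives an injective encoding $\mathrm{code}(\Gamma)\in\{0,1\}^{b-1}$.

For each address, add a *sheet* of $b$ new variables. We use $b$ new colours in total: the $t$-th variables of all sheets share one colour. For each address $\ell$, each witness $\Gamma$ for it and each bit $\lambda$, there is a winning cell with label $\lambda$. It requires that $x\in\Gamma$ and that sheet $\ell$ contains $(\mathrm{code}(\Gamma),\lambda)$.

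*The tiling.* For $\ell\in\{0,1\}^c$ and $\sigma\in\{0,1\}^b$, consider the region where $\alpha(x)=\ell$ and sheet $\ell$ contains $\sigma$. These regions partition the cube. Every winning cell lies in one of them, and each region contains at most one winning cell. We tile them separately.

Fix a region. For each $(p,j)$, choose a tiling of that copy of $F$ containing all accepting cells. If the region has a winning cell, with witness $\Gamma=\prod\gamma_{p,j}$, choose the tilings for $j\in J_p$ to contain $\gamma_{p,j}$ as well. Definition 3.4 allows this.

The copies have disjoint colours, so the product of these tilings is a tiling. The address is constant on each of its cells. Keep the cells with address $\ell$. The witness $\Gamma$, if there is one, is a union of them, and we merge those into it. Finally, add to every cell the assignment $\sigma$ on sheet $\ell$. This partitions the region into cells, among which is its winning cell.

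*The lower bound.* Let $g=\mu\circ f_F$, which we may assume to be nonconstant. Take an algorithm for $f_S$ with $q=Q(f_S)\ge1$ queries.

Let $x$ be any tuple of $c$ inputs in the domain of $g$. Then $\alpha(x)$ is the tuple of their values. Each $x_{p,j}$ lies in an accepting or a refuting cell, so $x$ lies in a witness $\Gamma$ for $\alpha(x)$. Indeed, when $\alpha(x)_p=1$ we take $J_p$ to be a satisfied term, and otherwise we take the set of all $j$ with $f_F(x_{p,j})=0$.

Let $x^{\varnothing}$ extend $x$ by zeros on all sheets. Let $x^\lambda$ be the same input with $(\mathrm{code}(\Gamma),\lambda)$ written on sheet $\alpha(x)$. We have $f_S(x^\lambda)=\lambda$, so the final states on $x^0$ and $x^1$ are at distance at least $1/3$. One of them is at distance at least $1/6$ from the final state on $x^\varnothing$.

Let $p_t$ be the probability that the $t$-th query on $x^\varnothing$ lies in sheet $\alpha(x)$. Theorem 3.1(4) and the Cauchy–Schwarz inequality give
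$$\sum_{t=1}^q\sqrt{p_t}\ge\frac1{12},\qquad\text{and so}\qquad\frac1q\sum_{t=1}^qp_t\ge\frac1{(12q)^2}.$$

Running the algorithm on $x^\varnothing$ requires only queries to $x$. If we stop at a random time and measure the query, we find $\alpha(x)$ with probability at least $1/(12q)^2$. This holds for every $x$.

If $q\le mN$, this probability is at least $\delta^c$, and Theorem 3.1(3) gives $q\ge\theta\,Q(g)$. Otherwise, $q>mN\ge Q(g)$. Theorem 3.1(1) concludes the proof. ∎

## 3.5 The Quadratic Separation

**Theorem 3.7.** *For every $\varepsilon>0$, there are total Boolean functions $f$, with $D^{\mathrm{Gen}}(f)$ arbitrarily large, such that*
$$Q(f)\ \ge\ D^{\mathrm{Gen}}(f)^{2-\varepsilon}.$$
*The exponent $2$ is optimal, even if $Q$ is replaced by $D$.*

*Proof.* We may assume $\varepsilon<1$. Fix $k\ge2$, and let $\eta=k/(k+1)$. Let $S_0$ be the reader on one variable whose two cells are winning and labelled by its value. Obtain the test $F_i$ from $S_i$ by Proposition 3.5, and obtain the reader $S_{i+1}$ from $F_i$ by Proposition 3.6.

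We keep $i$ and $k$ fixed as $n$ grows, and $\tilde O$ hides powers of $\log n$. We claim that all these structures have $n^{O(1)}$ variables and satisfy the following bounds.

| | Colours | Widths | Quantum queries |
|---|---|---|---|
| $S_i$ | $\tilde O(n^{i+1})$ | winning: $\tilde O(n^i)$ | $\Omega(n^{2i\eta})$ |
| $F_i$ | $\tilde O(n^{i+1})$ | accepting: $\tilde O(n^{i+1})$; refuting: $\tilde O(n^i)$ | $\Omega(n^{(2i+1)\eta})$ |

The claim holds for $S_0$. Assume it for $S_i$. In Proposition 3.5, both $d$ and $h$ are $O(\log n)$, and both $T$ and $mw$ are $\tilde O(n^{i+1})$. The query complexity gains a factor $\Omega(n^\eta)$. This proves the claim for $F_i$.

In Proposition 3.6, we then have $c=O(\log n)$, so the number of variables stays polynomial. Both $hw_A$ and $mw_R$ are $\tilde O(n^{i+1})$, and so are $B$ and $b$. The new reader has width $\tilde O(n^{i+1})$ and $\tilde O(n^{i+2})$ colours. Its query complexity gains another factor $\Omega(n^\eta)$. This proves the claim for $S_{i+1}$.

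Let $f=\bar f_{F_i}$. It is total and it extends $f_{F_i}$, so
$$D^{\mathrm{Gen}}(f)=\tilde O(n^{i+1}),\qquad Q(f)=\Omega(n^{(2i+1)\eta}).$$
Choose $i$ and $k$ with $(2i+1)\eta/(i+1)>2-\varepsilon$. The inequality of the statement then holds for all large $n$.

By Proposition 1.4, $Q(f)\le D(f)\le D^{\mathrm{Gen}}(f)^2$. This shows both that $D^{\mathrm{Gen}}(f)$ tends to infinity and that the exponent is optimal. ∎

**Corollary 3.8.** *For every $\varepsilon>0$, there are arbitrarily large $T$ and total Boolean functions that a unitary process computes exactly with $T$ queries, and for which bounded-error quantum circuits need $T^{2-\varepsilon}$ queries.*

*Proof.* Combine Theorem 3.7 with Proposition 1.5. ∎

Circuits with quantum control of causal order, such as the quantum switch, have the same query complexity on Boolean functions as ordinary circuits [AMP24]. The separation therefore holds against them as well.

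## 3.6 Example: Message Passing

A *noncausal protocol* is a context whose holes are divided between Alice and Bob. Each party fills its own holes with functions that depend on its private input. The *cost* is the total number of bits sent into and out of the holes, $\sum_t(1+\lceil\log|I_t|\rceil)$.

**Corollary 3.9.** *For every $\varepsilon>0$, there are arbitrarily large $K$ and total two-party functions with a noncausal protocol of cost $K$ whose randomized communication complexity is at least $K^{2-\varepsilon}$. Conversely, a noncausal protocol of cost $K$ can be replaced by an ordinary deterministic protocol with $O(K^2)$ bits.*

*Proof.* We start with the converse. The pairs of inputs with a given fixed point form a monochromatic rectangle. At most $2^K$ such rectangles partition the inputs, and any such partition yields a deterministic protocol with $O(K^2)$ bits [AUY83].

For the separation, let $f=\bar f_{F_i}$ have $N=n^{O(1)}$ variables. Replace each variable $z$ by an index gadget: Alice holds a pointer $x_z\in[N^{256}]$, Bob holds a table $y_z\in\{0,1\}^{N^{256}}$, and the value of the variable is $y_z(x_z)$. Göös, Pitassi and Watson [GPW17] proved that the resulting function has randomized communication complexity $\Theta(R(f)\log N)$, where $R(f)\ge Q(f)$ is randomized query complexity.

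Using Proposition 1.3, replace each hole of the context for $f$ by a sequential context with $O(\log N)$ holes. Alice's holes receive $z$ and answer the bits of $x_z$. Bob's hole receives $(z,x_z)$ and answers $y_z(x_z)$. The total cost is $O(D^{\mathrm{Gen}}(f)\log^2N)=\tilde O(n^{i+1})$. We choose $i$ and $k$ as before. By the converse, the cost tends to infinity with $n$. ∎

## 3.7 Bibliography

The closest work on our problem is that of Abbott, Mhalla and Pocreau [AMP24, AMP25]. The review [CRB+26] surveys the area, and Shmueli [Shm26] studies what indefinite causal structure can compute in the sense of computational complexity. The query advantages of the quantum switch [ACB14, BKM+25] concern other tasks, on several unknown gates or on noisy channels.

The closest work to our recursion is that of Ambainis, Kokainis and Kothari [AKK16], which follows Göös, Pitassi and Watson [GPW15]. They alternate conjunctions, disjunctions and cheat sheets to separate decision trees from partitions into subcubes, with exponent $2-o(1)$. Against quantum circuits, they obtain exponent $3/2$. Their partitions are not contexts: two subcubes may disagree on any variable, whereas Lemma 1.2 needs the disagreement inside a single hole. Condition 3 of Definition 3.4 is the invariant that carries this requirement through the recursion, and the physical join establishes it.

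Cheat sheets, the lower bound argument in Proposition 3.6, and the use of $k$-sum with one-sided certificates are due to Aaronson, Ben-David and Kothari [ABK16]. Lemma 3.2 is a monotone variant of their block $k$-sum.

# 4. Conclusions and Further Work

## Conclusions

For total Boolean functions, the query advantage of deterministic processes without causal order has exponent exactly $2$. The exponent is the same against deterministic, randomized and quantum algorithms. The advantage comes from releasing holes once a small cell determines the result, and from making that cell independent of the order in which it was found.

## Future Work

We have not determined the exponent for all unitary processes, or for all process matrices. On total functions, it is at least $2$ by Corollary 3.8. It is at most $4$, because the polynomial method applies to process matrices [AMP24] and $D(f)$ is at most quartic in approximate degree [ABK+21].

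We also leave open whether the loss $T^{\varepsilon}$ can be made polylogarithmic. Our placements are chosen by averaging, and our results count only queries and messages; they do not address gate complexity or physical realization.

# References

[ABK16] S. Aaronson, S. Ben-David, R. Kothari. Separations in query complexity using cheat sheets. *STOC*, 2016.

[ABK+21] S. Aaronson, S. Ben-David, R. Kothari, S. Rao, A. Tal. Degree vs. approximate degree and quantum implications of Huang's sensitivity theorem. *STOC*, 2021.

[ACB14] M. Araújo, F. Costa, Č. Brukner. Computational advantage from quantum-controlled ordering of gates. *Phys. Rev. Lett.* 113, 250402, 2014.

[AFNB17] M. Araújo, A. Feix, M. Navascués, Č. Brukner. A purification postulate for quantum mechanics with indefinite causal order. *Quantum* 1, 10, 2017.

[AKK16] A. Ambainis, M. Kokainis, R. Kothari. Nearly optimal separations between communication (or query) complexity and partitions. *CCC*, 2016.

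[AMP24] A. A. Abbott, M. Mhalla, P. Pocreau. Quantum query complexity of Boolean functions under indefinite causal order. *Phys. Rev. Research* 6, L032020, 2024.

[AMP25] A. A. Abbott, M. Mhalla, P. Pocreau. Classical and quantum query complexity of Boolean functions under indefinite causal order. *QPL*, 2025. arXiv:2506.05187.

[AUY83] A. V. Aho, J. D. Ullman, M. Yannakakis. On notions of information transfer in VLSI circuits. *STOC*, 1983.

[BBBV97] C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26(5), 1997.

[BCR+19] Ä. Baumeler, F. Costa, T. C. Ralph, S. Wolf, M. Zych. Reversible time travel with freedom of choice. *Class. Quantum Grav.* 36, 224002, 2019.

[BKM+25] J. Bavaresco, H. Kristjánsson, M. Murao, T. Odake, M. T. Quintino, P. Taranto, S. Yoshida. Simulating the quantum switch with quantum circuits is computationally hard. *Nature Communications*, 2025.

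[BŠ13] A. Belovs, R. Špalek. Adversary lower bound for the $k$-sum problem. *ITCS*, 2013.

[BW16] Ä. Baumeler, S. Wolf. The space of logically consistent classical processes without causal order. *New J. Phys.* 18, 013036, 2016.

[CRB+26] F. Costa, G. Rubino, C. Branciard, Č. Brukner, M. T. Quintino. Indefinite quantum causality. arXiv:2606.19438, 2026.

[GPW15] M. Göös, T. Pitassi, T. Watson. Deterministic communication vs. partition number. *FOCS*, 2015.

[GPW17] M. Göös, T. Pitassi, T. Watson. Query-to-communication lifting for BPP. *FOCS*, 2017.

[HLŠ07] P. Høyer, T. Lee, R. Špalek. Negative weights make adversaries stronger. *STOC*, 2007.

[KB23] R. Kunjwal, Ä. Baumeler. Trading causal order for locality. *Phys. Rev. Lett.* 131, 120201, 2023.

[Kim13] S. Kimmel. Quantum adversary (upper) bound. *Chicago J. Theor. Comput. Sci.*, 2013.

[LMR+11] T. Lee, R. Mittal, B. W. Reichardt, R. Špalek, M. Szegedy. Quantum query complexity of state conversion. *FOCS*, 2011.

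[LR13] T. Lee, J. Roland. A strong direct product theorem for quantum query complexity. *Computational Complexity* 22(2), 2013.

[OCB12] O. Oreshkov, F. Costa, Č. Brukner. Quantum correlations with no causal order. *Nature Communications* 3, 1092, 2012.

[Rom23] M. Román. *Monoidal Context Theory*. PhD thesis, Tallinn University of Technology, 2023. arXiv:2404.06192.

[Shm26] O. Shmueli. What can be computed with indefinite causal structure? arXiv:2610.40573, 2026.

[SS22] B. T. Shapiro, D. I. Spivak. Duoidal structures for compositional dependence. arXiv:2210.01962, 2022.

[Tho79] R. H. Thomas. A majority consensus approach to concurrency control for multiple copy databases. *ACM Trans. Database Syst.* 4(2), 1979.

[UW87] E. Upfal, A. Wigderson. How to share memory in a distributed system. *J. ACM* 34(1), 1987.
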